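\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\pp}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\calO}{\mathcal O}
\newcommand{\calE}{\mathcal E}
\newcommand{\calK}{\mathcal K}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Linear systems of minimal genus]{Irregular surfaces with a linear system of minimal genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear system of dimension $r\geq 2$ with irreducible general member, on a non-ruled surface of irregularity $q\geq 2$, has genus at least $2q-2+r$. We prove that if equality holds, then the surface is birational to an abelian surface, to a product of two elliptic or hyperelliptic curves, or to the symmetric square of a hyperelliptic curve. For $q\geq 3$ we also determine the linear systems.

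As a consequence, we characterize symmetric squares of hyperelliptic curves by their sectional genus.
\end{abstract}

\maketitle

Let $X$ be a smooth complex projective surface of irregularity $q$. An irreducible curve of positive self-intersection on $X$ generates the Albanese variety, so its genus is at least $q$. Surfaces of general type containing a $1$-connected curve with positive self-intersection and arithmetic genus $q$ were classified by Mendes Lopes, Pardini and Pirola \cite{MPP1}. They are birational to products or to symmetric squares of curves.

A curve which moves in a linear system has about twice that genus. Xiao \cite{X} proved that the fibers of a fibration over $\pp^1$ have genus $g\geq 2q-1$, unless the fibration is birationally trivial. This was extended to linear systems of any dimension in \cite[Corollary 4.7]{MPP2}. For a surface of maximal Albanese dimension, that result says that an irreducible curve $C$ with $\dim|C|=r\geq 1$ satisfies
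$$
p_a(C)\geq 2q-2+r.
$$

Ample linear systems on abelian surfaces attain this bound, with $q=2$ and $r$ arbitrary. As far as we know, the other cases of equality have not been classified. In particular, we have found no answer in the literature to the question of which pairs $(q,r)$ make the bound sharp. We solve the problem for all $r\geq 2$.

\begin{theorem}\label{main}
Let $X$ be a non-ruled surface of irregularity $q\geq 2$. Let $\Lambda$ be a linear system on $X$ of dimension $r\geq 2$, whose general member is irreducible of geometric genus $g$. Then
$$
g\geq 2q-2+r .
$$
If $q=2$ and equality holds, then $X$ is birational to an abelian surface. If $q\geq 3$, equality holds if and only if $(X,\Lambda)$ is birational to one of the following pairs.
\begin{itemize}
\item[(a)] $X=D_1\times D_2$, where $x_i:D_i\to\pp^1$ is a double cover with $g(D_i)\geq 1$, and $\Lambda$ is the pull back of $|\calO_{\pp^1\times\pp^1}(1,1)|$. Here $r=3$ and $g=2q+1$.
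\item[(b)] $X$ is as in {\rm (a)}, and $\Lambda$ is the pull back of the net of $(1,1)$-curves through a point $(b_1,b_2)$, where $b_i$ is a branch point of $x_i$. Here $r=2$ and $g=2q$.
\item[(c)] $X=\Sym^2D$, where $D$ is hyperelliptic of genus $q$, and $\Lambda$ is the pull back of the net of lines of $\Sym^2\pp^1=\pp^2$. Here $r=2$ and $g=2q$.
\end{itemize}
\end{theorem}

Thus, when $q\geq 3$, the bound improves to $g\geq 2q-1+r$ for all other pairs, and in particular whenever $r\geq 4$. For ample and spanned line bundles the classification is biregular (Theorem \ref{main2}). We do not classify the cases of equality for pencils, since the proof needs $r\geq 2$.

The new part of Theorem \ref{main} is the classification. For surfaces of maximal Albanese dimension, our proof of the inequality is that of \cite{X} and \cite{MPP2}. We combine it with the linear analogue of Vosper's theorem (cf. \cite{BSZ}), with de Franchis' argument on anti-invariant $1$-forms \cite{dF}, and with the classical second fundamental form of a surface in a complex torus (cf. \cite{GH}).

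Section \ref{sec1} contains the auxiliary results and the computation of the genus in the three examples. In Section \ref{sec2} we prove the inequality and show that, in case of equality with $q\geq 3$, the Gauss map factors through the map given by $\Lambda$. We then treat separately the surfaces with and without a fibration over a curve of genus at least $2$. Section \ref{sec3} assembles the proof of Theorem \ref{main} and gives the application.

\subsection{Notation}
We work over $\CC$. The symbol $\equiv$ stands for linear equivalence and $\sim$ for numerical equivalence. The function field of a variety $Y$ is $\CC(Y)$. Fibrations have connected fibers and smooth base.

If $R$ and $U$ are spaces of sections of two line bundles, $RU$ is the span of their products. Likewise, if $W_1$ and $W_2$ are spaces of $1$-forms, $W_1\wedge W_2$ is the span of the $2$-forms $w_1\wedge w_2$. The map defined by $R$ is $\varphi_R$.

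\section{Auxiliary facts}\label{sec1}

We begin with two ways of producing fibrations.

\begin{proposition}[Castelnuovo--de Franchis, cf. \cite{Be}]\label{CdF}
Let $S$ be a smooth surface, and let $W_0\subseteq H^0(\Omega^1_S)$ be a subspace of dimension at least $2$ with $W_0\wedge W_0=0$. Then there is a fibration $f:S\to D$ with $W_0\subseteq f^*H^0(K_D)$.
\end{proposition}

Recall also that a holomorphic $1$-form whose restriction to a smooth fiber of a fibration is zero is pulled back from the base.

\begin{lemma}[cf. \cite{dF}]\label{inv}
Let $\iota$ be a birational involution of a smooth surface $S$, and let $W^-$ be the space of anti-invariant holomorphic $1$-forms.
\begin{enumerate}
\item If $S/\iota$ is ruled or rational, then $W^-\wedge W^-=0$.
\item If $W^-\neq 0$ and $W^-\wedge W^-=0$, there is a fibration $f:S\to D$ with $W^-\subseteq f^*H^0(K_D)$.
\end{enumerate}
\end{lemma}

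\begin{proof}
The forms in $W^-\wedge W^-$ are invariant, so they give holomorphic $2$-forms on a smooth model of $S/\iota$. This proves (1).

For (2), let $a$ be the Albanese map. The forms pulled back by $a-a\circ\iota$ are those of $W^-$. Hence the image of this map is a curve, and we take its Stein factorization.
\end{proof}

The next lemma is Hopf's inequality together with its case of equality, a linear form of Vosper's theorem (cf. \cite{BSZ}). We include a proof for curves.

\begin{lemma}\label{vosper}
Let $R$ and $U$ be nonzero spaces of sections of line bundles on a smooth curve $C$, of dimensions $r$ and $\rho$. Then $\dim RU\geq r+\rho-1$.

If equality holds and $r,\rho\geq 2$, there is a finite map $x:C\to\pp^1$ such that the moving parts of $R$ and $U$ are $x^*H^0(\calO(r-1))$ and $x^*H^0(\calO(\rho-1))$.
\end{lemma}

\begin{proof}
We may assume that $R$ and $U$ have no base points. Fix $0\neq u\in U$. Let $\Delta$ be the divisor of a general $s\in R$; it is reduced and disjoint from the zeros of $u$. The kernel of the restriction of $RU$ to $\Delta$ contains $sU$. Its image contains $uR|_\Delta$, which has dimension $r-1$. This gives the inequality.

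Suppose that equality holds and $r,\rho\geq2$. Let $h=u'/u$ be nonconstant, with $u'\in U$. Multiplication by $h$ preserves $R|_\Delta$. So $R|_\Delta$ is the direct sum of its restrictions to the level sets of $h$ on $\Delta$. In other words, the images of the level sets under $\varphi_R$ span independent linear spaces. In particular $h$ is constant on the general fiber of $\varphi_R$, so $\varphi_U$ factors through $\varphi_R$.

We show that $\varphi_R(C)$ has degree $r-1$. This is clear if $r=2$. If $r\geq 3$, two general points of $C$ lie on a general $\Delta$, so there are at least two level sets. By the general position theorem \cite[Chapter III]{ACGH}, any $r-1$ points of $\varphi_R(\Delta)\subset\pp^{r-2}$ are independent. If $\varphi_R(\Delta)$ had $r$ or more points, any $r$ of them would be minimally dependent, and so would come from one level set. There would then be only one level set, a contradiction.

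Thus $\varphi_R(C)$ is a rational normal curve. Exchanging $R$ and $U$ completes the proof.
\end{proof}

\begin{lemma}\label{line}
Let $\calE$ be a rank $2$ bundle on $\pp^1$, generated by a subspace $W\subseteq H^0(\calE)$ of dimension $q$. If $\deg\calE\leq q-2$, then $W=H^0(\calE)$ and
$$
\calE=\calO(m_1)\oplus\calO(m_2),\qquad m_1\geq m_2\geq 0,\quad m_1+m_2=q-2 .
$$
If $m_2\geq 1$, then $W$ generates the $1$-jets of $\calE$ at every point.
\end{lemma}

\begin{proof}
The bundle splits with nonnegative summands, so $h^0(\calE)=\deg\calE+2\leq q$. All the statements follow.
\end{proof}

We need two classification results for small $q$.

\begin{proposition}[cf. \cite{Se}]\label{serrano}
Let $S$ be a minimal surface of Kodaira dimension $1$ with $\chi(\calO_S)=0$. Then $S=(D\times E)/G$, where $E$ is elliptic and the finite group $G$ acts faithfully on each factor and freely on the product. The elliptic fibration is $S\to D/G$, its multiple fibers lie over the branch points of $D\to D/G$, and $q(S)=g(D/G)+g(E/G)$.
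\end{proposition}

\begin{proposition}[\cite{HP}, \cite{Pi}]\label{pq3}
A minimal surface of general type with $p_g=q=3$ either is the symmetric square of a curve of genus $3$, or has a fibration over a curve of genus $2$.
\end{proposition}

Finally we check the examples.

\begin{lemma}\label{examples}
The general members of the systems {\rm (a)}, {\rm (b)}, {\rm (c)} are irreducible of geometric genus $2q+1$, $2q$, $2q$ respectively. If the base point in {\rm (b)} is replaced by a point which is not a pair of branch points, the genus is $2q+1$.
\end{lemma}

\begin{proof}
The systems define generically finite maps, so irreducibility follows from Bertini's theorem. A $(\mathbb Z/2)^2$-cover of $\pp^1$ with $k$ branch points has genus $k-3$.

The branch curve of $D_1\times D_2\to\pp^1\times\pp^1$ consists of $2q+4$ lines, and a smooth $(1,1)$-curve meets each of them transversally. So $k=2q+4$ if the curve contains no node of the branch curve, and $k=2q+3$ if it contains exactly one. This settles the products.

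In case (c), a general line corresponds to a general symmetric $(1,1)$-curve. Its preimage in $D\times D$ has genus $4q+1$, and the exchange of the factors has $4$ fixed points on it. The quotient has genus $2q$.
\end{proof}

\section{Linear systems with $g=2q-2+r$}\label{sec2}

In this section $X$ and $\Lambda$ satisfy the hypotheses of Theorem \ref{main}. Resolving the base points of $\Lambda$ gives a smooth surface $S$ and a surjective morphism
$$
\pi:S\to\Sigma\subseteq\pp^r .
$$
The image $\Sigma$ is a surface, because $r\geq 2$ and the general member of $\Lambda$ is irreducible. Put $\delta=\deg\pi$ and $L=\pi^*\calO(1)$. Let $H$ be a general hyperplane section of $\Sigma$. Then $C=\pi^*H$ is a smooth curve of genus $g$.

Let $W=H^0(\Omega^1_S)$, and let $V$ be the image of $H^0(K_S+L)$ in $H^0(K_C)$. Since $L$ is nef and big, $H^1(K_S+L)=0$. Hence $V$ is the kernel of a surjection $H^0(K_C)\to H^1(K_S)$. The transpose of this map is the restriction $H^1(\calO_S)\to H^1(\calO_C)$, which is conjugate to $W\to H^0(K_C)$. So $W$ injects into $H^0(K_C)$, and $V$ is its orthogonal complement:
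\begin{equation}\label{split}
H^0(K_C)=W\oplus V .
\end{equation}

\subsection{The case when the Albanese image is a curve}

\begin{proposition}\label{curve}
If the Albanese image of $S$ is a curve, then $g>2q-2+r$.
\end{proposition}

\begin{proof}
Let $S\to Y$ be the Albanese fibration, so that $g(Y)=q$. Its general fiber $F$ is not rational, hence $LF\geq 2$. On the relatively minimal model the relative canonical divisor is nef, by Arakelov's theorem or by the canonical bundle formula (cf. \cite{BHPV}). Therefore $K_{S/Y}\cdot C\geq 0$.

We have $p_g(S)\geq q-1>0$, so $L|_C$ is special, and Clifford's theorem gives $C^2\geq 2r-2$. Thus
$$
2g-2\geq (2q-2)LF+C^2\geq 4q-4+2r-2 .
$$

Suppose that equality holds. Then $LF=2$ and $\delta\deg\Sigma=2r-2$. The curve $F$ is a double cover of a line, so $\delta\geq 2$. Since $\deg\Sigma\geq r-1$, we get $\delta=2$ and $\deg\Sigma=r-1$. In particular $\Sigma$ is rational. But the involution of $\pi$ preserves $F$, so $\Sigma$ dominates $Y$. This is impossible.
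\end{proof}

\subsection{The case when the Albanese image is a surface}
For the rest of the section we assume $W\wedge W\neq 0$.

Let $R\subseteq H^0(L|_C)$ be the $r$-dimensional space cut by $\Lambda$, and let $U\subseteq H^0(K_S|_C)$ be the restriction of $W\wedge W$. Let $\calE_C\subseteq\Omega^1_S|_C$ be the subsheaf generated by $W$. It is a bundle of rank $2$.

\begin{lemma}\label{ineq}
The curve $C$ is not hyperelliptic, and $g\geq 2q-2+r$. If equality holds, then $\dim U=q-1$, $V=RU$, and $U$ is the restriction of the whole of $H^0(K_S)$.
\end{lemma}

\begin{proof}
Suppose that $C$ is hyperelliptic. The involutions on the members of a general pencil in $\Lambda$ define a birational involution of $S$ with rational quotient. It acts as $-1$ on $W$, which contradicts Lemma \ref{inv}.

A general $w\in W$ is a nowhere vanishing section of $\calE_C$. The kernel of $w\wedge\,\cdot\,:W\to U$ is then $\CC w$, so $\dim U\geq q-1$. Let $U'\supseteq U$ be the restriction of $H^0(K_S)$. Then $RU'\subseteq V$, and \eqref{split} and Lemma \ref{vosper} give
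$$
g-q=\dim V\geq r+\dim U'-1\geq r+q-2 .
$$
In case of equality we get $U'=U$, $\dim U=q-1$ and $V=RU$.
\end{proof}

From here on we assume $g=2q-2+r$.

\begin{proposition}\label{q2}
If $q=2$, then $S$ is birational to an abelian surface.
\end{proposition}

\begin{proof}
By Lemma \ref{ineq}, the ratio of two nonzero canonical forms is constant on a general $C$. Two general points of $S$ lie on such a curve, so $p_g(S)=1$ and $\chi(\calO_S)=0$. It remains to exclude Kodaira dimension $1$.

Put $k=K_SC$. Since $h^0(L|_C)\geq g-2$, Riemann--Roch gives $h^0(K_S|_C)\geq k-1$. As $C$ is not hyperelliptic, Clifford's theorem yields $k\leq 3$.

Suppose that the minimal model is $S_0=(D\times E)/G$, as in Proposition \ref{serrano}. Because $W\wedge W\neq 0$, both $D/G$ and $E/G$ are elliptic. So $G$ acts on $E$ by translations and is abelian. The cover $D\to D/G$ is ramified, since the Kodaira dimension is $1$. Being abelian, it has at least two branch points. Hence $K_{S_0}\sim\sum(n_i-1)F_i$, where the sum runs over at least two multiple fibers $n_iF_i$.

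Let $C_0$ be the image of $C$ in $S_0$. We have $C_0F_i\geq 1$. If $C_0F_i=1$, the linear system has a base point on the elliptic curve $F_i$. Now $k$ is the sum of $K_{S_0}C_0$ and of the multiplicities of $C_0$ at the points blown up by $S\to S_0$. So each multiple fiber contributes at least $2$ to $k$. This gives $k\geq 4$, a contradiction.
\end{proof}

We now assume $q\geq 3$. Let $\mathbb G$ be the Grassmannian of $2$-dimensional quotients of $W$. We regard its points as lines in the space $\pp^{q-1}$ of hyperplanes of $W$. The {\em Gauss map} $\gamma:S\dashrightarrow\mathbb G$ sends a general point $s$ to the quotient $W\to T_s^*S$. Its Pl\"ucker coordinates are the forms in $W\wedge W$.

\begin{proposition}\label{gauss}
The following hold.
\begin{enumerate}
\item $\Sigma$ has degree $r-1$, so it is rational and $H\cong\pp^1$.
\item $\gamma=\gamma_0\circ\pi$ for a rational map $\gamma_0:\Sigma\dashrightarrow\mathbb G$.
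\item The pull back $\calE_H$ to $H$ of the universal quotient bundle has degree $q-2$, and $W=H^0(\calE_H)$.
\item If $x=\pi|_C:C\to H$, the moving part of $V$ is $x^*H^0(\calO_{\pp^1}(q+r-3))$.
\item $3\leq\delta\leq 5$, and $r\leq 3$ if $\delta\geq 4$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{ineq}, the case of equality in Lemma \ref{vosper} applies to $R$ and $U$. This proves (1) and (4). It also shows that $\gamma|_C$ is the composition of $x$ with a map $H\to\mathbb G$ of degree $q-2$. As $H$ is general, $\gamma$ is constant on the general fiber of $\pi$, which is (2). Since $\calE_C=x^*\calE_H$, Lemma \ref{line} gives (3).

We have $\delta\geq 3$ because $C$ is neither rational nor hyperelliptic. By (4),
$$
\delta(q+r-3)\leq 2g-2=4(q+r-3)+6-2r ,
$$
and (5) follows.
\end{proof}

\subsection{The case when $S$ is fibered over a curve of genus at least $2$}

\begin{proposition}\label{product}
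Suppose that there is a fibration $f_1:S\to D_1$ with $g(D_1)\geq 2$. Then $(X,\Lambda)$ is birational to {\rm (a)} or {\rm (b)}.
\end{proposition}

\begin{proof}
Put $W_1=f_1^*H^0(K_{D_1})$. For general $s\in S$, the point $\gamma(s)$ determines which forms of $W_1$ vanish at $s$. So the composition of $f_1$ with the canonical map of $D_1$ factors through $\gamma$, hence through $\pi$. Since $\Sigma$ is rational, $D_1$ is hyperelliptic, and the coordinate $x_1:D_1\to\pp^1$ of its $g^1_2$ belongs to $\CC(\Sigma)$.

The compositum of $\CC(D_1)$ and $\CC(\Sigma)$ is a quadratic extension of $\CC(\Sigma)$. Let $S'$ be a smooth model of it. By Proposition \ref{gauss} (5), we get $\delta=4$ and $r\leq 3$. Thus $S\dashrightarrow S'$ has degree $2$. Let $\iota$ be its involution, and let $W=W^+\oplus W^-$ be the decomposition into eigenspaces.

Lemma \ref{inv}, applied to the double cover $S'\dashrightarrow\Sigma$, gives $W^+\wedge W^+=0$. Hence $W^+=W_1$. The forms of $W$ are not all pointwise proportional, so $W^+\wedge W^-\neq 0$. By Proposition \ref{gauss} (2), the ratio of two nonzero forms of $W\wedge W$ lies in $\CC(\Sigma)$ and is therefore $\iota$-invariant. It follows that all of $W\wedge W$ is anti-invariant, so $W^-\wedge W^-=0$.

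By Lemma \ref{inv} there is a second fibration $f_2:S\to D_2$ with $W^-\subseteq W_2:=f_2^*H^0(K_{D_2})$. As $W_1\cap W_2=0$, we have $W^-=W_2$.

The bundle $\calE_H$ is the direct sum of the line bundles generated by $W_1$ and $W_2$. Since $W=H^0(\calE_H)$, each $W_i$ is a complete linear series on $H$. In particular $x_1$ has degree $1$ on $H$.

\medskip
{\bf Claim.} {\em There are a curve $D_2'$ of positive genus and a double cover $x_2:D_2'\to\pp^1$, with $\CC(D_2')\subset\CC(S)$, such that $x_2$ lies in $\CC(\Sigma)$, has degree $1$ on $H$, and is algebraically independent of $x_1$.}
\medskip

If $g(D_2)\geq 2$, we take $D_2'=D_2$ and argue as for $D_1$. So suppose that $D_2$ is elliptic and $g(D_1)=q-1$. Let $dz$ span $W_2$.

The fibers of $x_1$ are lines of $\Sigma$. Let $\mathbb F_e\to\Sigma$ be the Hirzebruch surface which they define. We have $e=1$ if $r=2$, and $e\in\{0,2\}$ if $r=3$. We take
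$$
S'=D_1\times_{\pp^1}\mathbb F_e .
$$
This is a $\pp^1$-bundle over $D_1$, with fiber $F'$ and a section $\sigma$ such that $\sigma^2=-2e$. Let $C'\subset S'$ be the pull back of $H$. After blowing up $S$ away from $C$, we may assume that $S\to S'$ is a morphism. Let $B$ be the branch curve of its Stein factorization. It is reduced.

Write $K_S\equiv f_1^*K_{D_1}+Z$, where $Z$ is the ramification divisor of $(f_1,f_2)$. We have $C^2=4(r-1)$, and $C\to D_1$ has degree $2$. Hence
$$
ZC=(2g-2)-4(r-1)-2(2q-4)=6-2r .
$$
For $0\neq\eta\in W_1$, the form $\eta\wedge dz$ is anti-invariant. Its square is a rational section of $2K_{S'}$, with divisor $2\operatorname{div}(\eta)+2Z'-B$. Here $Z'$ is effective, and its pull back to $S$ agrees with $Z$ up to curves contracted in $S'$. Therefore
\begin{equation}\label{branch}
B\equiv 2Z'-2K_{S'/D_1},\qquad Z'C'=3-r .
\end{equation}
We examine the three values of $e$.

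If $e=2$, the only curve orthogonal to $C'$ is $\sigma$, so $Z'=c\sigma$ with $c\geq 0$. Then $B\sigma=-8c-8<\sigma^2$, which is impossible for a reduced curve.

If $e=0$, then $C'$ is ample and $Z'=0$. By \eqref{branch}, $B$ consists of four constant sections of $S'=D_1\times\pp^1$.

If $e=1$, then $C'\sim\sigma+2F'$. Every irreducible curve other than $\sigma$ and the fibers has degree at least $2$ with respect to $C'$. So $Z'\sim c\sigma+F'$ with $c\geq 0$, and $B\sigma=-4c-2$. Since $B$ is reduced, $c=0$, the curve $B$ contains $\sigma$, and $B-\sigma$ is disjoint from $\sigma$.

In the two remaining cases, $BF'=4$ and $B$ contains a section. So the generic fiber of $f_1$ is an elliptic curve over $\CC(D_1)$, on which $\iota$ acts as $-1$. The map $f_2$ shows that it is isogenous to the constant curve $D_2$. It is thus a quotient of $D_2$ by a finite subgroup, hence itself a constant curve $D_2'$. So $S$ is birational to $D_1\times D_2'$.

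Let $x_2$ be a coordinate on $D_2'/\pm 1$. It generates $\CC(S')$ over $\CC(D_1)$. The curve $B$ splits into four sections, and $x_2$ is constant on each.

If $e=0$, it follows that $x_2$ is a coordinate on the second factor of $\Sigma=\pp^1\times\pp^1$. If $e=1$, choose affine coordinates $(x_1,y)$ on $\Sigma=\pp^2$ such that $\sigma$ is $y=\infty$. A section disjoint from $\sigma$ has equation $y=l$, with $l\in H^0(D_1,g^1_2)=\langle 1,x_1\rangle$. Thus, up to a M\"obius transformation,
$$
x_2=\frac{y-l_1}{l_2-l_1},\qquad l_1,l_2\in\langle 1,x_1\rangle .
$$
In both cases $x_2$ lies in $\CC(\Sigma)$ and has degree $1$ on $H$, as claimed.

\medskip
The fibers of $x_1$ and of $x_2$ are lines, so $(x_1,x_2):\Sigma\dashrightarrow\pp^1\times\pp^1$ is birational. Both $S$ and $D_1\times D_2'$ have degree $4$ over $\Sigma$, so they are birational to each other. Moreover $H$ is mapped to a $(1,1)$-curve.

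If $r=3$, we obtain (a). If $r=2$, we obtain a net of $(1,1)$-curves defining a birational map, that is, a net with a base point. Since $g=2q$, Lemma \ref{examples} shows that this is (b).
\end{proof}

\subsection{The case when there is no such fibration}
Our last task is the following.

\begin{proposition}\label{sym}
Suppose that $S$ has no fibration over a curve of genus at least $2$. Then $(X,\Lambda)$ is birational to {\rm (c)}.
\end{proposition}

We keep this hypothesis until the end of the section. By Proposition \ref{CdF}, two linearly independent forms of $W$ have nonzero wedge product.

The projection from $r-2$ general points of $\Sigma$ is a birational map onto $\pp^2$. It identifies a general line $\ell$ with a general hyperplane section $H$. After blowing up $S$, we write $\pi:S\to\pp^2$ for the composite morphism and $\gamma_0:\pp^2\dashrightarrow\mathbb G$ for the induced map. The curve $C=\pi^*\ell$, the map $x:C\to\ell$, the degree $\delta$ and the subspaces $W,V\subset H^0(K_C)$ are the same as before.

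It is enough to identify this new map $\pi$ with $\Sym^2D\to\Sym^2\pp^1$. Indeed, Lemma \ref{examples} then gives $g=2q$, so $r=2$ and no projection has taken place.

By Proposition \ref{gauss} (3), $\gamma_0$ is given by forms of degree $q-2$ without common factor. Let $\calE$ be the pull back of the universal quotient bundle to the domain of $\gamma_0$. For any line $\ell$, let $\calE_\ell$ be its pull back under the morphism extending $\gamma_0|_\ell$. Then $\deg\calE_\ell\leq q-2$, with equality exactly when $\gamma_0$ is defined at every point of $\ell$. For general $\ell$ write $\calE_\ell=\calO(m_1)\oplus\calO(m_2)$ with $m_1\geq m_2$.

\begin{lemma}\label{q3}
Proposition \ref{sym} holds if $q=3$. If $q\geq 4$, then $m_2\geq 1$.
\end{lemma}

\begin{proof}
Let $q=3$. Every element of $\bigwedge^2W$ is decomposable, so $W\wedge W$ has dimension $3$. Hence $\gamma_0$ is a linear isomorphism, and $\pi$ is the map defined by $W\wedge W$.

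Let $0\neq\alpha\in W\wedge W$ correspond to the linear form $\lambda$, and let $\beta\in H^0(K_S)$. By Lemma \ref{ineq}, $\beta|_C\in U$ for general $C$. So $\lambda\beta/\alpha$ is a rational section of $\calO_{\pp^2}(1)$ which is regular along a general line, that is, a linear form. Thus $H^0(K_S)=W\wedge W$. It follows that $\pi$ is the canonical map, and $S$ is of general type with $p_g=q=3$.

By Proposition \ref{pq3}, $S$ is birational to $\Sym^2D$. Its canonical map sends a pair of points of $D$ to the line joining their canonical images. If $D$ is a plane quartic, this map has degree $6$, whereas $\delta\leq 5$. So $D$ is hyperelliptic, and $\pi$ is the map to $\Sym^2\pp^1$.

Now let $q\geq 4$ and suppose $m_2=0$. The trivial quotient of $\calE_\ell$ gives a point of $\pp^{q-1}$ lying on all the lines $\gamma_0(p)$ with $p\in\ell$. Hence two general lines of the family $\gamma_0(\pp^2)$ meet. The family spans $\pp^{q-1}$, so it is not contained in a plane. Its lines therefore have a common point. This point is a hyperplane $W_0\subset W$ with $W_0\wedge W_0=0$, a contradiction.
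\end{proof}

Assume from now on that $q\geq 4$. For $p$ in the domain of $\gamma_0$, let
$$
N_p\subseteq T^*_p\pp^2\otimes\calE_p
$$
be the space of derivatives at $p$ of the sections $w\in W$ of $\calE$ which vanish at $p$. A line $\ell$ through $p$ with direction $v$ gives a contraction $c_v:N_p\to\calE_p$. It is surjective if and only if $W$ generates the $1$-jets of $\calE_\ell$ at $p$. By Lemmas \ref{line} and \ref{q3},
\begin{equation}\label{jets}
\text{$c_v$ is surjective at every point of a general line.}
\end{equation}

\begin{lemma}\label{rank}
For general $p$ we have $\dim N_p=2$.
\end{lemma}

\begin{proof}
By \eqref{jets}, $\dim N_p\geq 2$. Each $s\in\pi^{-1}(p)$ gives an isomorphism
$$
j_s:\calE_p\to T^*_sS\cong T^*_p\pp^2 .
$$
Holomorphic $1$-forms on $S$ are closed. So $N_p$ lies in the kernel of the nonzero map $T^*_p\pp^2\otimes\calE_p\to\bigwedge^2T^*_p\pp^2$ given by $\xi\otimes\varepsilon\mapsto\xi\wedge j_s(\varepsilon)$. Hence $\dim N_p\leq 3$.

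Suppose that $\dim N_p=3$. Then the maps $j_s$, for $s\in\pi^{-1}(p)$, are proportional. So for a general line $\ell$, the kernel of $x^*\calE_\ell\to K_C$ is $x^*\calK$ for a line subbundle $\calK\subset\calE_\ell$. We obtain inclusions
$$
W\subseteq W':=H^0(\calE_\ell/\calK)\subseteq H^0(K_C).
$$
Ratios of elements of $W'$ are functions of $x$. By Proposition \ref{gauss} (4), so are ratios of elements of $V$. If $W'\neq W$, then $W'\cap V\neq 0$ by \eqref{split}, and the canonical map of $C$ factors through $x$. This contradicts Lemma \ref{ineq}. So $W'=W$, the bundle $\calE_\ell/\calK$ has degree $q-1$, and $\calK\cong\calO(-1)$.

The inclusion $x^*\calE_\ell\subseteq\Omega^1_S|_C$ maps $x^*\calK$ injectively into the conormal bundle of $C$. The latter is the pull back of the conormal bundle $\calO(-1)$ of $\ell$. This map is therefore a nonzero constant, and it descends to $\ell$. So the proportional maps $j_s$ agree on $\calK_p$, and hence they are all equal. This means that the forms of $W\subset H^0(K_C)$ are pulled back from $\ell\cong\pp^1$, which is absurd.
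\end{proof}

\begin{lemma}\label{conic}
There are an identification $\pp^2=\Sym^2\pp^1$ and a map $\nu:\pp^1\to\pp^{q-1}$ with nondegenerate image such that, for general $u$ and $v$, the line $\gamma_0(\{u,v\})$ joins $\nu(u)$ and $\nu(v)$.
\end{lemma}

\begin{proof}
For general $p$, Lemma \ref{rank} and \eqref{jets} show that $\det c_v$ is a nonzero quadratic form in $v$. Its zeros define a surface in the variety of flags $(p\in\ell)$, which dominates $\pp^2$. By \eqref{jets}, this surface does not dominate the dual plane.

Hence there is an irreducible curve $\Gamma$ in the dual plane such that, for general $\ell\in\Gamma$, the space $W$ does not generate the $1$-jets of $\calE_\ell$ at a general point. At most two such lines pass through a general $p$, so $\Gamma$ is a line or a smooth conic.

We show that $W\to H^0(\calE_\ell)$ is injective for general $\ell\in\Gamma$. Let $w\neq 0$ be in the kernel. Then $w$ vanishes, as a section of $\Omega^1_S$, along every component of $\pi^*\ell$ which dominates $\ell$.

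Suppose that $\Gamma$ is a conic. Then $\ell$ avoids the images of the curves contracted by $\pi$, so every component of $\pi^*\ell$ dominates $\ell$. Since $\pi^*\ell\equiv C$, we get
$$
\int_C w\wedge\bar w=\int_{\pi^*\ell}w\wedge\bar w=0 .
$$
This contradicts the injectivity of $W\to H^0(K_C)$.

Suppose that $\Gamma$ is a line, that is, a pencil. Let $f$ be the fibration, on a blow up of $S$, obtained from this pencil by Stein factorization. Then $w$ vanishes along a smooth fiber of $f$. So $w=f^*\eta$ for a nonzero holomorphic form $\eta$ which has a zero. The base of $f$ then has genus at least $2$, against our hypothesis. This proves the injectivity.

By Lemma \ref{line}, $\calE_\ell=\calO(q-2)\oplus\calO$ for general $\ell\in\Gamma$. In particular $\gamma_0$ is defined at every point of $\ell$. Let $\nu(\ell)\in\pp^{q-1}$ be the hyperplane $H^0(\calO(q-2))\subset W$. It lies on the line $\gamma_0(p)$ for each $p\in\ell$, and any two of its elements are proportional along $\ell$. The lines of $\Gamma$ cover the plane, so
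\begin{equation}\label{common}
\text{no subspace $W_0\subset W$ of dimension $2$ is contained in all the $\nu(\ell)$.}
\end{equation}
Indeed, such a subspace would satisfy $W_0\wedge W_0=0$.

If $\Gamma$ were the pencil through a point $o$, every $\nu(\ell)$ would contain the kernel of $W\to\calE_o$. This kernel has dimension $q-2\geq 2$, which contradicts \eqref{common}. So $\Gamma\cong\pp^1$ is a conic. We identify $\pp^2$ with $\Sym^2\Gamma$ by sending a point to the two lines of $\Gamma$ through it.

By \eqref{common}, $\nu$ is not constant. Hence $\gamma_0(\{u,v\})$ is the line joining $\nu(u)$ and $\nu(v)$. These lines span $\pp^{q-1}$, so the image of $\nu$ is nondegenerate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sym}]
By Lemma \ref{q3} we may assume $q\geq 4$. Choose an affine coordinate on $\pp^1$ and lift $\nu$ to a polynomial with values in $W^*$. Near a general point of $S$ we use $(u,v)$ as coordinates.

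Let $\omega$ be the tautological $W^*$-valued $1$-form on $S$, that is, the differential of the Albanese map. By Lemma \ref{conic}, $\omega=\nu(u)\theta_1+\nu(v)\theta_2$ for two independent $1$-forms $\theta_1,\theta_2$. Since $\omega$ is closed,
$$
\nu'(u)\,du\wedge\theta_1+\nu'(v)\,dv\wedge\theta_2+\nu(u)\,d\theta_1+\nu(v)\,d\theta_2=0 .
$$
The curve $\nu(\pp^1)$ is not plane, so two general tangent lines to it are disjoint. The four vectors in this equation are therefore independent, and the four coefficients vanish. It follows that
$$
\omega=a(u)\,\nu(u)\,du+b(v)\,\nu(v)\,dv ,
$$
where $a$ and $b$ are nonzero algebraic functions of one variable. By construction they are rational functions on $S\times_{\pp^2}(\pp^1\times\pp^1)$.

Restrict $\omega$ to a curve $v=\text{const}$. This shows that the components of $a(u)\nu(u)du$ are holomorphic forms on the smooth curve with function field $\CC(u,a)$. Hence $a\notin\CC(u)$, and likewise $b\notin\CC(v)$.

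The $\delta$ sheets of $\pi$ over a general point give at most $5$ pairs of germs $(a,b)$. This set of pairs is stable under analytic continuation in $u$ and in $v$ separately. Each orbit is the product of the set of conjugates of $a$ and the set of conjugates of $b$, and each factor has at least two elements. So there is a single orbit, and both $a$ and $b$ are quadratic.

A holomorphic form on a double cover of $\pp^1$ has trace zero. Hence the pairs are $(\pm a,\pm b)$. The construction is symmetric in $u$ and $v$, so $a^2=h(u)$ and $b^2=h(v)$ for one rational function $h$. Let $D$ be the curve $y^2=h(u)$.

The function $a+b$ does not depend on the ordering of $u$ and $v$, so it belongs to $\CC(S)$. It has four conjugates over $\CC(\pp^2)$, and
$$
\CC(\pp^2)(a+b)=\CC(\Sym^2D).
$$
Since $\delta\leq 5$, this field is $\CC(S)$. So $\pi$ is birational to $\Sym^2D\to\Sym^2\pp^1$, and $g(D)=q(S)=q$.
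\end{proof}

\section{Conclusion}\label{sec3}

We can now put the cases together.

\begin{proof}[Proof of Theorem \ref{main}]
The inequality is given by Proposition \ref{curve} and Lemma \ref{ineq}. Suppose that equality holds. By Proposition \ref{curve}, $X$ has maximal Albanese dimension. If $q=2$, we apply Proposition \ref{q2}. If $q\geq 3$, Propositions \ref{product} and \ref{sym} show that $(X,\Lambda)$ is birational to (a), (b) or (c).

Conversely, these three pairs attain the bound by Lemma \ref{examples}.
\end{proof}

For polarized surfaces we obtain the following biregular statement.

\begin{theorem}\label{main2}
Let $X$ be a smooth non-ruled surface of irregularity $q\geq 3$. Let $L$ be an ample and spanned line bundle on $X$, of sectional genus $g$. Then
$$
g\geq 2q+h^0(L)-3\geq 2q ,
$$
and the first inequality is an equality if and only if $(X,|L|)$ is isomorphic to {\rm (a)} or {\rm (c)}. Moreover, these conditions are equivalent:
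\begin{enumerate}
\item $g=2q$;
\item $X\cong\Sym^2D$ for a hyperelliptic curve $D$, and $L$ is the pull back of $\calO(1)$ from $\Sym^2\pp^1=\pp^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The system $|L|$ has dimension at least $2$, and its general member is smooth and connected. So Theorem \ref{main} applies to it.

Suppose that $g=2q+h^0(L)-3$. The map given by $|L|$ is finite, so $X$ is the normalization of its image in $\CC(X)$. In cases (a) and (c), this normalization is $D_1\times D_2$ and $\Sym^2D$ respectively. In case (b), the birational map from $D_1\times D_2$ to the normalization contracts the irrational curve $D_1\times\{b_2\}$. The normalization is then singular, so (b) does not occur.

Conversely, the systems (a) and (c) are ample and free. They are complete, because a larger system would violate the inequality. The equivalence of (1) and (2) follows, since $g=2q+1$ in case (a).
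\end{proof}

Each of the three types exists for every $q\geq 3$. Hence, for $q\geq 2$ and $r\geq 2$, the bound $g\geq 2q-2+r$ is attained exactly when $q=2$ or $r\leq 3$.

\end{document}
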